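\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}
\def\R{\mathbb R}
\def\Ex{\mathbb E}
\def\P{\mathbb P}
\def\1{\mathbf 1}
\def\D{\mathbf D}
\def\K{\mathcal K}
\def\cR{\mathcal R}
\def\E{\mathcal E}
\def\F{\mathcal F}
\def\eps{\varepsilon}

\begin{document}
\title{A Characterization of the Non-local Feynman-Kac Perturbations that Preserve Heat Kernel Estimates for Diffusions with Jumps}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient condition for a non-local Feynman-Kac perturbation to preserve the two-sided heat kernel estimates of a diffusion with jumps, on a finite or an infinite time interval. Neither symmetry, nor a Kato condition, nor Green-tightness is assumed. For Kato class perturbations, the loss in both Gaussian exponents is arbitrarily small.
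\end{abstract}

\section{Introduction}

Let $X$ be a Hunt process on $\R^d$ with generator $\mathcal L$ and jump kernel $J$. A signed measure $\mu$ and a function $F$ of two variables give rise to an additive functional and a non-local Feynman-Kac semigroup,
\begin{equation}\label{e:FK}
A_t=A^\mu_t+\sum_{0<s\le t}F(X_{s-},X_s),\qquad Q_tf(x)=\Ex_x\big[e^{A_t}f(X_t)\big].
\end{equation}
The formal generator of $Q_t$ is $(\mathcal L+\mu)f(x)+\int(e^{F(x,y)}-1)f(y)J(x,y)\,dy$. One would like to know when the kernel of $Q_t$ obeys the same estimates as the heat kernel of $X$. For purely discontinuous processes, sufficient conditions can be found in \cite{CKS,CKSV}.

Here $X$ is a diffusion with jumps, modelled on $\Delta+\Delta^{\alpha/2}$. For small time its heat kernel is bounded above and below by the sum of a Gaussian term and a polynomial term, with different Gaussian exponents on the two sides. Such estimates hold for all time for the symmetric divergence form operators with jumps of Chen and Kumagai \cite{CK}. They hold on bounded time intervals for the non-symmetric operators of Chen, Hu, Xie and Zhang \cite{CHXZ}.

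Chen and Wang \cite{CW} showed that for $d\ge2$ the small time estimates survive when $\mu$ and $F$ are of Kato class. Their upper bound has $2/3$ of the original Gaussian exponent, and the exponent in their lower bound is unspecified. The strongest later results we know of are those of Kim, Kim and Kuwae \cite{KKK}, which extend work of Takeda \cite{T} and concern symmetric $X$ and symmetric $F$. They obtain small time stability when the creation part of the perturbation is of extended Kato class and the killing part is of Dynkin class. For global stability they give a spectral criterion, assuming in addition that the creation part is semi-Green-tight. Their framework includes general state spaces and functionals of zero energy, which we do not consider.

In this paper we determine exactly when the estimates are preserved. Our standing assumption on the perturbation is that one of its two parts, creation or killing, is of Dynkin class. This is no restriction for perturbations of one sign. We prove the following.
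\begin{enumerate}
\item The estimates are preserved on $(0,T)$, where $T\le\infty$, if and only if $F$ is essentially bounded, both parts are of Dynkin class, and $Q_t1$ is bounded (Theorem \ref{T:main}). No symmetry is required.
\item In the Kato class case of \cite{CW}, both Gaussian exponents can be taken arbitrarily close to those of $X$ (Corollary \ref{C:Kato}).
\item In the symmetric case, boundedness of $Q_t1$ is equivalent to a relative form bound less than one (Theorem \ref{T:sym}). For these processes, this removes the extended Kato and Green-tightness hypotheses from the criterion of \cite{KKK}. Example \ref{E:ex} shows that the gain is strict.
\end{enumerate}
We do not treat perturbations in which both parts fail the Dynkin condition and compensate each other.

Outside the Kato class, a 3P inequality no longer produces a small constant. We use instead an idea of Frazier, Nazarov and Verbitsky \cite{FNV}. They proved the elliptic analogue of items 1 and 3 for non-negative local potentials and symmetric quasi-metric Green kernels, by separating the steps of the Neumann series that barely increase a weight from the steps that factorize. We develop a space-time version that allows jumps, killing and non-symmetry. For other uses of time ordering in perturbation series, see \cite{BHJ}. The Gaussian term is then recovered by Meyer's decomposition at the first large jump, as in \cite{BGK}. For the Gaussian kernel itself, upper bounds with an arbitrarily small loss in the exponent are in \cite{BS}.

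Section \ref{S:2} contains the setting and the statements. In Section \ref{S:3} we prove the substitute for the 3P inequality and derive a rough upper bound. Sufficiency is proved in Section \ref{S:4} and necessity in Section \ref{S:5}. Section \ref{S:6} deals with the symmetric case.

We write $f\lesssim g$ if $f\le Cg$, and $f\asymp g$ if $f\lesssim g\lesssim f$. Constants may depend on $X,T,\mu,F$ and on parameters that have been fixed, but not on the time and space variables. All functions vanish at the cemetery point.

\section{Preliminaries and Main Results}\label{S:2}

Fix $d\ge1$, $\alpha\in(0,2)$ and $T\in(0,\infty]$. Put $r(t)=t^{1/2}\vee t^{1/\alpha}$ and
\[
\Gamma_\lambda(t;x)=\frac{e^{-\lambda|x|^2/r(t)^2}}{r(t)^d},\qquad
\eta(t;x)=\frac{t}{(r(t)+|x|)^{d+\alpha}},\qquad
\phi(t;x)=\frac{r(t)^\alpha}{(r(t)+|x|)^{d+\alpha}}.
\]
Let $p_\lambda=\Gamma_\lambda+\eta$. A kernel $k$ satisfies ${\rm HK}(a,b)$ if
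\[
p_a(t;x-y)\lesssim k(t,x,y)\lesssim p_b(t;x-y),\qquad 0<t<T,\ x,y\in\R^d .
\]
For $t\le1$ this is the estimate of \cite[Lemma 2.1]{CW}. For $t\ge1$ we have $p_\lambda\asymp\eta=\phi$, as in \cite{CK}. We shall often use that
\begin{equation}\label{e:elem}
t\le r(t)^\alpha,\qquad p_\lambda(t;x)\lesssim\phi(t;x)\le(r(t)+|x|)^{-d},\qquad \int\phi(t;x)\,dx=\text{const},
\end{equation}
and that $\Gamma_\lambda(t;x)\asymp\phi(t;x)\asymp r(t)^{-d}$ when $|x|\lesssim r(t)$.

Throughout, $X$ is a Hunt process on $\R^d$ with lifetime $\zeta$ and semigroup $P_t$. It has a jointly continuous transition density $p(t,x,y)$ satisfying ${\rm HK}(a,b)$ for some $a\geq b>0$. As noted in \cite[(3.7)]{CW}, the jumps of $X$ in $\R^d$ then have a L\'evy system $(J(x,y)dy,dt)$ with $J(x,y)\asymp|x-y|^{-d-\alpha}$. The dimension plays no role in this fact.

Let $\mu^\pm$ be the Revuz measures of positive continuous additive functionals $A^{\mu^\pm}$, in the sense that
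\[
\Ex_x\int_0^\infty g(s,X_s)\,dA^{\mu^\pm}_s=\int_0^\infty\!\!\int p(s,x,z)g(s,z)\,\mu^\pm(dz)\,ds
\]
for all $x$ and all $g\ge0$. Let $\mu=\mu^+-\mu^-$, and let $F$ be a real Borel function vanishing on the diagonal. Set
\[
A^\pm_t=A^{\mu^\pm}_t+\sum_{s\le t}F^\pm(X_{s-},X_s),\qquad
K^\pm_t=A^{\mu^\pm}_t+\sum_{s\le t}(e^F-1)^\pm(X_{s-},X_s),
\]
and $|A|=A^++A^-$. We assume that $|A|_t<\infty$ for $t<\zeta$, $\P_x$-a.s.\ for every $x$. Then \eqref{e:FK} is well defined, with $A=A^+-A^-$. The creation part and the killing part of the perturbation are the measures
\[
W^\pm(dz,dw)=\mu^\pm(dz)\delta_z(dw)+(e^{F(z,w)}-1)^\pm J(z,w)\,dz\,dw .
\]
By the L\'evy system, for $g\ge0$,
\begin{equation}\label{e:Revuz}
\Ex_x\int_0^\infty g(s,X_s)\,dK^\pm_s=\int_0^\infty\!\!\int p(s,x,z)g(s,w)\,W^\pm(dz,dw)\,ds .
\end{equation}
Pathwise, $e^{A_t}-1=\int_{(0,t]}e^{A_t-A_s}\,d(K^+-K^-)_s$. Move the $K^-$ term to the left and apply the Markov property. For $f\ge0$ this gives Duhamel's formula, as an identity in $[0,\infty]$:
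\begin{equation}\label{e:Duh}
Q_tf+I^-_tf=P_tf+I^+_tf,\qquad I^\pm_tf(x):=\int_0^t\!\!\int p(s,x,z)Q_{t-s}f(w)\,W^\pm(dz,dw)\,ds .
\end{equation}

\begin{defn}
For a measure $W\ge0$ on $\R^d\times\R^d$, let
\[
N_W^\lambda(t)=\sup_{x}\int_0^t\!\!\int\big(p_\lambda(s;x-z)+p_\lambda(s;x-w)\big)\,W(dz,dw)\,ds .
\]
We say that $W$ is in the Dynkin class $\D$ if $N^\lambda_W(T)<\infty$. It is of Kato class if $N^\lambda_W(t)\to0$ as $t\downarrow0$ for every $\lambda>0$.
\end{defn}

The Kato class is that of \cite{CW}. When $T<\infty$ it is contained in $\D$, since the marginals of a Kato measure are uniformly bounded on unit balls. The class $\D$ does not depend on $\lambda$, because
\begin{equation}\label{e:Green}
\int_0^Tp_\lambda(s;x)\,ds\asymp\int_0^T\phi(s;x)\,ds .
\end{equation}
To check ``$\gtrsim$'', let $r(s_0)=|x|$. If $2s_0\le T$, then $\phi\lesssim\Gamma_\lambda$ for $s\ge s_0$, while $\int_0^{s_0}\phi\,ds\le s_0|x|^{-d}\lesssim\int_{s_0}^{2s_0}\Gamma_\lambda\,ds$. If $2s_0>T$, both sides of \eqref{e:Green} are comparable to $|x|^{-d-\alpha}$.

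A kernel of $Q_t$ is a jointly measurable function $q$ with $Q_tf(x)=\int q(t,x,y)f(y)\,dy$ for all $t<T$, all $x$ and all $f\ge0$. It suffices to prove bounds on $q(t,x,\cdot)$ almost everywhere, since $q$ can then be truncated. Define
\[
\rho_\pm=\sup\Big\{\rho\ge0:\ \sup_{t<T,\ x\in\R^d}\Ex_x\big[e^{\pm\rho A_t};\,t<\zeta\big]<\infty\Big\}.
\]

\begin{thm}\label{T:main}
Suppose that at least one of $W^+$ and $W^-$ belongs to $\D$. Then $Q_t$ has a kernel satisfying ${\rm HK}(a',b')$ for some $a',b'>0$ if and only if the following two conditions hold:
\begin{enumerate}
\item[\rm(D)] $F$ is essentially bounded, and both $W^+$ and $W^-$ belong to $\D$;
\item[\rm(G)] $\sup_{t<T,\,x\in\R^d}Q_t1(x)<\infty$.
\end{enumerate}
In this case $\rho_+>1$ and $\rho_->0$, and one may take any
\[
a'>(1+1/\rho_-)\,a\qquad\text{and}\qquad 0<b'<(1-1/\rho_+)\,b .
\]
\end{thm}

If $\mu\le0$ and $F\le0$, then (G) is automatic, so (D) alone is necessary and sufficient.

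\begin{cor}\label{C:Kato}
Let $T<\infty$, let $F$ be bounded above, and let $W^\pm$ be of Kato class. Then $Q_t$ has a jointly continuous kernel $q$, and $q(t,x,y)\lesssim p_{b'}(t;x-y)$ on $(0,T)$ for every $0<b'<b$. If $F$ is bounded, then also $q(t,x,y)\gtrsim p_{a'}(t;x-y)$ for every $a'>a$.
\end{cor}

The bounds of \cite{CW} for all $t>0$, with factors $e^{\pm Kt}$, follow from these by the semigroup property. Indeed, for $t\in[T/4,T/2]$ each $p_\lambda(t;x)$ is comparable to $(1+|x|)^{-d-\alpha}$, and this function is comparable to its own convolution square.

When $X$ is symmetric, let $(\E,\F)$ be its Dirichlet form on $L^2(\R^d)$. It is regular because $X$ is Feller. We use quasi-continuous versions and write $W^\pm(u,v)=\int u(z)v(w)\,W^\pm(dz,dw)$.

\begin{thm}\label{T:sym}
Suppose that $X$ and $F$ are symmetric and that {\rm(D)} holds. Then {\rm(G)}, and hence the stability of the heat kernel estimates, is equivalent to the following condition. There are $\theta\in(0,1)$ and $\lambda\ge0$, with $\lambda=0$ if $T=\infty$, such that
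\begin{equation}\label{e:form}
W^+(u,u)\le\theta\big(\E(u,u)+W^-(u,u)+\lambda\|u\|_2^2\big),\qquad u\in\F .
\end{equation}
\end{thm}

\section{A 3P Type Alternative}\label{S:3}

In this section we assume (D). Changing $F$ on a null set does not change $A$, so we take $F$ bounded.

The first lemma replaces the 3P inequality. Its point is that $\beta$ may be as close to $1$ as we wish.

\begin{lemma}\label{L:3P}
For every $\beta>1$ there is $\delta>0$ with the following property. For $0<u<t$ and $x,y,z,w\in\R^d$, at least one of these inequalities holds:
\begin{enumerate}
\item[\rm(i)] $\phi(u;w-y)\le\beta\,\phi(t;x-y)$;
\item[\rm(ii)] $\phi(t-u;x-z)\le\delta^{-d-\alpha}\phi(t;x-y)$;
\item[\rm(iii)] $|z-w|\ge\delta\,(r(t)+|x-y|)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The function $r(t)t^{-1/\alpha}$ is non-increasing. So if $t-u\le\kappa t$ with $\kappa\in(0,1)$, then $r(u)\ge(1-\kappa)^{1/\alpha}r(t)$, and otherwise $r(t)\le\kappa^{-1/\alpha}r(t-u)$. Hence for each $\eps>0$,
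\[
r(t)-r(u)\le\eps r(t)+C_\eps r(t-u).
\]
Let $\Delta=r(t)+|x-y|$, and suppose that (ii) and (iii) fail. Then $r(t-u)+|x-z|<\delta\Delta$ and $|x-w|<2\delta\Delta$. Therefore
\[
r(u)+|w-y|\ge\big(1-\eps-(C_\eps+2)\delta\big)\Delta .
\]
Since $r(u)\le r(t)$, we get (i) by choosing first $\eps$ and then $\delta$ small.
\end{proof}

By \eqref{e:Revuz} and (D), $\Ex_x|A|_t$ is bounded for $t<T$ and $x\in\R^d$. Also $P_t1\gtrsim1$. By Markov's inequality there are $L,c_0>0$ such that
\begin{equation}\label{e:low}
\P_x(|A|_t\le L,\ t<\zeta)\ge c_0,\qquad t<T,\ x\in\R^d .
\end{equation}
We next show that (G) improves itself. The proof is the John--Nirenberg iteration, carried out with the weight $e^{A_t}$.

\begin{lemma}\label{L:JN}
If {\rm(G)} holds, there is $\eps>0$ such that
\begin{equation}\label{e:JN}
\sup_{t<T,\,x}\Ex_x\big[e^{A_t+\eps|A|_t};\,t<\zeta\big]<\infty .
\end{equation}
Moreover $\rho_+>1$ and $\rho_->0$. For $0<\rho<\rho_+$, uniformly over stopping times $\sigma$,
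\begin{equation}\label{e:stop}
\Ex_x\big[e^{\rho A_\sigma};\,\sigma<t\wedge\zeta\big]\lesssim1,\qquad t<T .
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{e:low} and (G), there is $\gamma<1$ such that
\[
\Ex_z\big[e^{A_s};\,|A|_s>L,\ s<\zeta\big]\le Q_s1(z)-c_0e^{-L}\le\gamma\,Q_s1(z),\qquad s<T,\ z\in\R^d .
\]
Let $H(v)=\Ex_x[e^{A_t};\,|A|_t>v,\ t<\zeta]$ and $\sigma=\inf\{s:|A|_s>v\}$. Since $|A|_\sigma\le v+\|F\|_\infty$, the strong Markov property at $\sigma$ gives
\[
H(v+\|F\|_\infty+L)\le\gamma\,\Ex_x\big[e^{A_t};\,\sigma<t<\zeta\big]\le\gamma H(v).
\]
Thus $H$ decays exponentially, uniformly in $t$ and $x$. This proves \eqref{e:JN}, and $\rho_+>1$ follows. The same argument with the weight $1$ in place of $e^{A_t}$ bounds $\Ex_x[e^{\eps|A|_t};t<\zeta]$ for small $\eps$, so $\rho_->0$.

Finally, $\Ex_z[e^{\rho A_s};s<\zeta]\ge c_0e^{-\rho L}$ by \eqref{e:low}. By the strong Markov property, the left side of \eqref{e:stop} is therefore at most $c_0^{-1}e^{\rho L}\Ex_x[e^{\rho A_t};t<\zeta]$.
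\end{proof}

We expand only in the creation part. Put $M_t=e^{-A^-_t}$ and $P^-_tf(x)=\Ex_x[M_tf(X_t)]$. Choose a jointly measurable kernel $p^-$ of $P^-_t$ with $0\le p^-\le p$. For functions $g\ge0$ of time and space, let
\begin{equation}\label{e:K}
\K g(t,x):=\Ex_x\int_{(0,t)}M_s\,g(t-s,X_s)\,dK^+_s\le\int_0^t\!\!\int p(t-u,x,z)g(u,w)\,W^+(dz,dw)\,du .
\end{equation}
As $e^{A^+}$ is the Stieltjes exponential of $K^+$, we have
\[
e^{A_t^+}=\sum_{n\geq0}\int_{0<s_1<\dots<s_n\le t}dK^+_{s_1}\cdots dK^+_{s_n}.
\]
By the Markov property and Tonelli's theorem,
\[
q(t,x,y):=\sum_{n\ge0}\K^n\big[p^-(\cdot,\cdot,y)\big](t,x)
\]
is a kernel of $Q_t$. Apply the same expansion to $(1+\eps)K^+$ and use $1+(1+\eps)(e^v-1)\le e^{(1+\eps)v}$. This gives
\begin{equation}\label{e:series}
\sum_{n\ge0}(1+\eps)^n\K^n[P^-_\cdot1](t,x)\le\Ex_x\big[e^{A_t+\eps|A|_t};\,t<\zeta\big],\qquad t>0 .
\end{equation}

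Let $\nu(dw)=W^+(\R^d,dw)$. Part (ii) of the next theorem is needed only in Section \ref{S:6}.

\begin{thm}\label{T:rough}
\begin{enumerate}
\item[\rm(i)] If {\rm(G)} holds, then $q(t,x,y)\lesssim\phi(t;x-y)$ for $t<T$.
\item[\rm(ii)] Suppose that for some $\theta<1$ the norm of $\K^k$ on $L^2((0,T)\times\R^d,\,du\,\nu(dw))$ is $O(\theta^k)$. Then $\int q(t,x,y)\,dx\lesssim1$ for $t<T$.
\end{enumerate}
\end{thm}

\begin{proof}
In case (i), $P^-_t1\gtrsim1$ by \eqref{e:low}. So \eqref{e:JN} and \eqref{e:series} show that $\K^k1\lesssim\theta^k$ on $(0,T)\times\R^d$, with $\theta=(1+\eps)^{-1}$. In either case fix $\beta>1$ with $\beta\theta<1$.

Fix $y$ and write $\phi_y(t,x)=\phi(t;x-y)$. The constants below do not depend on $y$ or $n$. Put
\[
\omega(du,dw)=\phi_y(u,w)\,du\,\nu(dw),\qquad\psi(t)=\omega\big((0,t)\times\R^d\big).
\]
The function $\psi$ is continuous, and $\psi(T)\lesssim1$ by \eqref{e:Green}. Let $q_n$ be the sum of the terms of order at most $n$ in the series for $q(\cdot,\cdot,y)$. Set
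\[
f_n=q_n/\phi_y,\qquad m_n(t)=1+\int_{(0,t)\times\R^d}f_n\,d\omega=1+\int_0^t\!\!\int q_n(u,w)\,\nu(dw)\,du .
\]
Then $m_n(t)$ increases in both $n$ and $t$. We have $q_n\le q_{n+1}=q_0+\K q_n$, so integrating \eqref{e:K} in $x$ gives
\begin{equation}\label{e:L1}
\int q_n(t,x)\,dx\lesssim m_n(t).
\end{equation}

Let $\K_0$ be defined like $\K$, with the integral restricted to those $s$ for which $\phi_y(t-s,X_s)\le\beta\phi_y(t,x)$. Then $(\K-\K_0)q_n(t,x)$ is at most the last integral in \eqref{e:K}, with $g=q_n$, taken over the set where (ii) or (iii) of Lemma \ref{L:3P} holds.

The set where (ii) holds contributes at most $C\phi_y(t,x)m_n(t)$. On the set where (iii) holds, $W^+(dz,dw)\lesssim(r(t)+|x-y|)^{-d-\alpha}dz\,dw$ because $F$ is bounded. By \eqref{e:L1} and \eqref{e:elem}, this set contributes at most a constant times
\[
(r(t)+|x-y|)^{-d-\alpha}\int_0^t\!\!\int q_n(u,w)\,dw\,du\lesssim\frac{t\,m_n(t)}{(r(t)+|x-y|)^{d+\alpha}}\le\phi_y(t,x)\,m_n(t).
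\]
With $\cR g:=\phi_y^{-1}\K_0(\phi_yg)$, we have shown that
\[
f_0\le C,\qquad f_{n+1}\le Cm_n+\cR f_n .
\]
By the definition of $\K_0$,
\begin{equation}\label{e:R}
\cR g\le\beta\,\K g\qquad\text{and}\qquad\cR g\le\beta^{1/2}\phi_y^{-1/2}\K(\phi_y^{1/2}g).
\end{equation}
Since $\K1$ is bounded, induction shows that each $f_n$ and each $m_n$ is bounded. It also shows that
\begin{equation}\label{e:iter}
f_n\le C\sum_{k=0}^n\cR^km_n .
\end{equation}
Note that $\cR g(t,\cdot)$ depends only on the values of $g$ at times before $t$.

(i) By \eqref{e:R}, $\cR^km_n(t,x)\lesssim(\beta\theta)^km_n(t)$. Hence $f_n(t,x)\lesssim m_n(t)$, and so
\[
m_n(t)\le1+C\int_0^tm_n\,d\psi .
\]
Gronwall's inequality gives $m_n\le e^{C\psi(T)}$. Thus $f_n\lesssim1$, and we let $n\to\infty$.

(ii) By \eqref{e:R}, the norm of $\cR^k$ on $L^2(\omega)$ is $O((\beta\theta)^k)$. So \eqref{e:iter} yields $\|f_n\1_{(0,t)}\|_{L^2(\omega)}\lesssim\|m_n\1_{(0,t)}\|_{L^2(\omega)}$. By the Cauchy--Schwarz inequality,
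\[
m_n(t)^2\le2+C\int_0^tm_n^2\,d\psi .
\]
Again $m_n\lesssim1$, and \eqref{e:L1} finishes the proof.
\end{proof}

\section{Heat Kernel Estimates}\label{S:4}

In the first two subsections we assume (D) and (G), and we prove the estimates of Theorem \ref{T:main}. Let $S(v)$ be the time of the first jump of $X$ within $\R^d$ of size larger than $v$. Put
\[
\sigma(v)=\inf\{s<\zeta:|X_s-X_0|\ge v\},\qquad\inf\emptyset=\infty .
\]

\subsection{Upper bound estimate}

\begin{lemma}\label{L:exit}
Let $0<b''<b$ and $\kappa\ge1$. There are $0<\delta\le\eps<1/3$ such that for $t<1\wedge T$, $R>0$ and $x\in\R^d$,
\[
\P_x\big(\sigma((1-2\eps)R)<t\wedge S(\delta R)\big)\lesssim e^{-b''R^2/t}+(t/R^\alpha)^\kappa .
\]
\end{lemma}

\begin{proof}
Choose $\gamma\in(0,1)$, $\lambda<b$ and $\eps\in(0,1/3)$ with $\gamma\lambda(1-3\eps)^2>b''$. Then choose integers $n>k\ge\kappa/\gamma$ with
\[
\gamma\lambda(1-3\eps)^2(1-k/n)^2\ge b''.
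\]
Put $\delta=\eps/n$, $\ell=(1-3\eps)R/n$ and $\Lambda=\log(\ell^\alpha/t)$. We may assume $\Lambda>0$, as the claim is trivial otherwise.

For $u\le s\le t$ we have $\P_w(|X_u-w|\le\sqrt s)\gtrsim1$. By the strong Markov property and the upper bound on $p$, for $\ell\ge2\sqrt s$,
\begin{equation}\label{e:one}
\P_z(\sigma(\ell)\le s)\lesssim\P_z\big(|X_s-z|\ge\ell-\sqrt s,\ s<\zeta\big)\lesssim e^{-\lambda\ell^2/s}+s\ell^{-\alpha}.
\end{equation}
The resulting bound is trivial for $\ell<2\sqrt s$.

Let $0=\tau_0<\tau_1<\cdots$ be the iterates of $\sigma(\ell)$, and let $\xi_i=\tau_i-\tau_{i-1}$. Set $Z_i=(\lambda\ell^2/\xi_i)\wedge\Lambda$ if $\tau_{i-1}<\infty$ and $\xi_i\le t$, and $Z_i=0$ otherwise. For $0<v\le\Lambda$, apply \eqref{e:one} with $s=t\wedge(\lambda\ell^2/v)$. It shows that the conditional probability of $\{Z_i\ge v\}$, given the past up to $\tau_{i-1}$, is at most $C(e^{-v}+e^{-\Lambda})\le2Ce^{-v}$. Therefore
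\[
\Ex_x\exp\big(\gamma(Z_1+\dots+Z_n)\big)\lesssim1 .
\]
Before time $S(\delta R)$, each of these steps moves the process by at most $\ell+\delta R=(1-2\eps)R/n$. So $\tau_n<t$ on the event in the statement. On that event, either at least $k$ of $Z_1,\dots,Z_n$ equal $\Lambda$, or at least $n-k$ of them equal $\lambda\ell^2/\xi_i$. In the second case their sum is at least $\lambda\ell^2(n-k)^2/t$, by the Cauchy--Schwarz inequality. Hence
\[
\gamma(Z_1+\dots+Z_n)\ge(\kappa\Lambda)\wedge(b''R^2/t),
\]
and Markov's inequality gives the result.
\end{proof}

\begin{thm}\label{T:upper}
If $0<b'<(1-1/\rho_+)b$, then $q(t,x,y)\lesssim p_{b'}(t;x-y)$ for $t<T$.
\end{thm}

\begin{proof}
Let $R=|x-y|$. If $t\ge1$ or $R\le r(t)$, this is Theorem \ref{T:rough}(i). So let $t<1$ and $R>\sqrt t$. Choose $\rho\in(1,\rho_+)$ with $b'':=b'/(1-1/\rho)<b$, and apply Lemma \ref{L:exit} with $\kappa=\rho/(\rho-1)$. Write $S=S(\delta R)$ and $\sigma=\sigma((1-2\eps)R)$.

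Let $f$ be a probability density supported in $B(y,\eps R/2)$. Almost surely $X$ does not jump at time $t$, so $\sigma<t$ on $\{f(X_t)>0\}$. Thus
\[
Q_tf(x)\le\Ex_x\big[e^{A_S}Q_{t-S}f(X_S);\,S<t\big]+\Ex_x\big[e^{A_\sigma}Q_{t-\sigma}f(X_\sigma);\,\sigma<t\wedge S\big].
\]
By the L\'evy system and Theorem \ref{T:rough}(i), the first term is at most
\[
CR^{-d-\alpha}\int_0^tQ_s1(x)\,\|Q_{t-s}f\|_1\,ds\lesssim tR^{-d-\alpha}.
\]
In the second term $|X_\sigma-x|\le(1-\eps)R$. So $X_\sigma$ is at distance at least $\eps R/2$ from the support of $f$, and $Q_{t-\sigma}f(X_\sigma)\lesssim R^{-d}$ by Theorem \ref{T:rough}(i) and \eqref{e:elem}. By H\"older's inequality, \eqref{e:stop} and Lemma \ref{L:exit}, this term is at most
\[
CR^{-d}\,\P_x(\sigma<t\wedge S)^{1-1/\rho}\lesssim t^{-d/2}e^{-b'R^2/t}+tR^{-d-\alpha}.
\]
Now take for $f$ the normalized indicators of balls shrinking to $y$, and use Lebesgue's differentiation theorem.
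\end{proof}

\subsection{Lower bound estimate}

The Gaussian term comes from H\"older's inequality, which is used near the diagonal in \cite{CW}. Applying it at all points avoids chaining and preserves the exponent.

\begin{thm}\label{T:lower}
If $a'>(1+1/\rho_-)a$, then $q(t,x,y)\gtrsim p_{a'}(t;x-y)$ for $t<T$.
\end{thm}

\begin{proof}
Choose $0<\rho<\rho_-$ with $(1+1/\rho)a\le a'$. The pair $(-\rho\mu,-\rho F)$ satisfies (D) and (G). By Theorem \ref{T:rough}(i), $\Ex_x[e^{-\rho A_t}f(X_t)]\lesssim r(t)^{-d}$ for every probability density $f$. H\"older's inequality gives
\[
P_tf(x)\le(Q_tf(x))^{\rho/(1+\rho)}\big(\Ex_x[e^{-\rho A_t}f(X_t)]\big)^{1/(1+\rho)} .
\]
Letting $f$ concentrate at $y$, we obtain
\begin{equation}\label{e:Glow}
q(t,x,y)\gtrsim r(t)^{d/\rho}\,p(t,x,y)^{1+1/\rho}\gtrsim\Gamma_{a'}(t;x-y).
\end{equation}

It remains to show that $q\gtrsim\eta$. By \eqref{e:Glow}, we may assume that $R:=|x-y|\ge L_1r(t)$, for a constant $L_1\ge4$ chosen as follows. Let $S=S(R/2)$. There is $c_1>0$ with $\P_x(X_s\in B(x,r(t)))\ge3c_1$ for $s\le t$. By the L\'evy system, $\P_x(S\le t)\lesssim tR^{-\alpha}\le L_1^{-\alpha}$. Fix $L_1$ so that $\P_x(S\le t)\le c_1$, and $L_2$ so that $\P_x(|A|_t>L_2)\le c_1$. Then
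\begin{equation}\label{e:stay}
\Ex_x\big[e^{A_s};\,s<S,\ X_s\in B(x,r(t))\big]\ge c_1e^{-L_2},\qquad s\le t .
\end{equation}
Let $f$ be a probability density supported in $B(y,r(t))$. By \eqref{e:Glow}, $Q_{t-s}f\gtrsim r(t)^{-d}$ on this ball for $s\le t/2$. A jump from $B(x,r(t))$ to $B(y,r(t))$ has size between $R/2$ and $2R$. Hence
\begin{align*}
Q_tf(x)&\ge\Ex_x\big[e^{A_S}Q_{t-S}f(X_S);\,S\le t/2\big]\\
&=\Ex_x\int_0^{S\wedge(t/2)}e^{A_s}\int_{|w-X_s|>R/2}e^{F(X_s,w)}J(X_s,w)Q_{t-s}f(w)\,dw\,ds\gtrsim tR^{-d-\alpha},
\end{align*}
where the last step uses \eqref{e:stay} and the boundedness of $F$. Let $f$ concentrate at $y$.
\end{proof}

\subsection{Kato class perturbations}

\begin{proof}[Proof of Corollary \ref{C:Kato}]
Suppose first that $F$ is bounded. For each real $\rho$, the pair $(\rho\mu,\rho F)$ is again of Kato class. Its operator $\K$ satisfies $\K1\le1/2$ for small times, so its semigroup maps $1$ to a function bounded by $2$ for small times. By the semigroup property, this pair satisfies (G). Hence $\rho_\pm=\infty$, and Theorems \ref{T:upper} and \ref{T:lower} give the bounds. If $F$ is only bounded above, dominate $Q_t$ by the semigroup of $(\mu^+,F^+)$ to get a kernel and its upper bound.

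By \eqref{e:Duh} and the upper bound, the norms of $Q_s-P_s$ on bounded functions and on $L^1$ are at most $CN^{b'}_{W^++W^-}(s)$, which tends to $0$ with $s$. Write $Q_t=Q_sQ_vQ_u$ with $t=s+v+u$. It follows that the kernel of $P_sQ_vP_u$ differs from $q(t,\cdot,\cdot)$ by a uniformly small amount when $s$ and $u$ are small, locally uniformly in $t\in(0,T)$. For fixed $u$ and $v$, the former kernel is continuous in $(s,x,y)$ by dominated convergence. Thus each $q(t,\cdot,\cdot)$ has a continuous version, and these versions have oscillation zero at every point $(t,x,y)$.
\end{proof}

\section{Necessity of the Conditions}\label{S:5}

We now complete the proof of Theorem \ref{T:main}. Assume that $q$ satisfies ${\rm HK}(a',b')$ and that one of $W^\pm$ is in $\D$. Then $Q_t1\asymp1$ for $t<T$, which gives (G).

\medskip\noindent{\it The Dynkin condition.}
Take $f=1$ in \eqref{e:Duh}. The quantity
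\[
\sup_x\int_0^T\!\!\int p(s,x,z)\,W^\pm(dz,dw)\,ds
\]
is finite for one sign, and hence for both. Next let $f$ be a probability density, and integrate \eqref{e:Duh} in $x$. Since $\int p(s,x,z)\,dx\asymp1$ and $\|P_tf\|_1+\|Q_tf\|_1\lesssim1$, the quantity
\[
\sup_f\int_0^T\!\!\int Q_uf(w)\,W^\pm(dz,dw)\,du
\]
is finite for one sign if and only if it is finite for the other. It is finite for the part that belongs to $\D$, by the upper bound on $q$. For the other part, let $f$ concentrate at a point $y$, and use the lower bound on $q$ and Fatou's lemma. Together with \eqref{e:Green}, these two bounds give $W^\pm\in\D$.

\medskip\noindent{\it Boundedness of $F$.}
Let $f,g\ge0$ be continuous with disjoint compact supports. We claim that
\begin{equation}\label{e:lim}
\lim_{t\downarrow0}\frac1t\int g\,Q_tf\,dx=\iint g(z)\,e^{F(z,w)}J(z,w)\,f(w)\,dz\,dw .
\end{equation}
By ${\rm HK}(a',b')$, the limit is comparable to $\iint g(z)f(w)|z-w|^{-d-\alpha}dz\,dw$, with constants independent of $f$ and $g$. So \eqref{e:lim} implies $e^F\asymp1$ almost everywhere, as required.

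To prove \eqref{e:lim}, note first that $I_s^\pm1(x)\to0$ as $s\downarrow0$, by dominated convergence. So $Q_s1(x)\to1$ by \eqref{e:Duh}. By Scheff\'e's lemma, $e^{A_s}\1_{\{s<\zeta\}}\to1$ in $L^1(\P_x)$. In particular $Q_sf\to f$ boundedly and pointwise.

Take bounded open sets $O\supset\operatorname{supp}g$ and $O'\supset\operatorname{supp}f$ with disjoint closures. Let $\tau$ be the exit time from $O$. For $u\le t$ we have $Q_u\1_{B(w,\sqrt t)}(w)\gtrsim1$. Let $2\delta=\operatorname{dist}(\operatorname{supp}g,O^c)$. By the strong Markov property, for $x\in\operatorname{supp}g$ and small $t$,
\[
\Ex_x\big[e^{A_\tau};\,\tau\le t,\ \tau<\zeta\big]\lesssim Q_t\1_{B(x,\delta)^c}(x)=O(t).
\]
Also $Q_uf=O(t)$ outside $O'$ for $u\le t$. Hence the paths with $X_\tau\notin O'$ contribute $O(t^2)$ to $Q_tf(x)$. Applying the L\'evy system to the remaining paths, we get
\[
\int g\,Q_tf\,dx=\int_0^t\ell_s(k_{t-s})\,ds+O(t^2),
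\]
where
\[
k_u(z)=\1_O(z)\int_{O'}e^{F(z,w)}J(z,w)Q_uf(w)\,dw,\qquad
\ell_s(k)=\int g(x)\,\Ex_x\big[e^{A_s}k(X_s);\,s<\tau\big]dx .
\]
Since $W^+\in\D$, the function $e^FJ$ is integrable on $O\times O'$. Thus $k_u\to k_0$ in $L^1$ as $u\downarrow0$. The functionals $\ell_s$ are uniformly bounded on $L^1$, by the upper bound on $q$. They converge to $k\mapsto\int gk$ on continuous functions of compact support, and hence on all of $L^1$. This proves \eqref{e:lim} and Theorem \ref{T:main}. \qed

\section{The Symmetric Case}\label{S:6}

\begin{proof}[Proof of Theorem \ref{T:sym}]
The measures $W^\pm$ are symmetric. Let $\nu^\pm$ be their marginals, so that $\nu^+=\nu$. For $\lambda>0$, let $G_\lambda$ be the resolvent kernel of $X$ and let $\E_\lambda=\E+\lambda(\cdot,\cdot)_{L^2}$. By (D) and the Markov property, $G_\lambda\nu^\pm$ is bounded. If $T=\infty$, the bound is uniform in $\lambda$. We use two standard facts.
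\begin{itemize}
\item The Stollmann--Voigt inequality \cite{SV}: $\int u^2d\nu^\pm\le\|G_\lambda\nu^\pm\|_\infty\,\E_\lambda(u,u)$ for $u\in\F$.
\item If a measure $m$ has finite energy, then $G_\lambda m$ is a quasi-continuous element of $\F$, and $\E_\lambda(G_\lambda m,v)=\int v\,dm$ for $v\in\F$ \cite[Sections 2.2 and 5.1]{FOT}.
\end{itemize}
The form $\E^-=\E+W^-$ is obtained from $\E$ by replacing $J$ with $e^{-F^-}J$ and adding $\nu^-$ to the killing measure. So it is a Dirichlet form, and $\E^-\ge e^{-\|F\|_\infty}\E$. Let $H_\lambda$ be the Hilbert space $(\F,\E^-_\lambda)$.

Define
\[
U_\lambda g(x)=\Ex_x\int_0^\infty e^{-\lambda s}M_s\,g(X_s)\,dK_s^+,\qquad
G^\pm g(x)=\Ex_x\int_0^\infty e^{-\lambda s}g(X_s)\,dK^\pm_s .
\]
Let $0\le g\in L^2(\nu^\pm)$. By \eqref{e:Revuz}, $G^\pm g$ is the potential of the measure $\int g(w)W^\pm(\cdot,dw)$. This measure has finite energy by the Cauchy--Schwarz and Stollmann--Voigt inequalities. Hence $G^\pm g\in\F$ and $\E_\lambda(G^\pm g,v)=W^\pm(v,g)$.

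We have $1=M_s+\int_{(0,s]}(M_s/M_u)\,dK^-_u$, and $K^+$ and $K^-$ have no common jumps. The Markov property therefore gives $G^+g=U_\lambda g+G^-U_\lambda g$. For $0\le g\in L^2(\nu)$ we have $0\le U_\lambda g\le G^+g\in L^2(\nu^-)$. So $U_\lambda g\in\F$, and
\begin{equation}\label{e:U}
\E^-_\lambda(U_\lambda g,v)=W^+(v,g),\qquad v\in\F .
\end{equation}
Consequently $U_\lambda:L^2(\nu)\to H_\lambda$ and the embedding $H_\lambda\to L^2(\nu)$ are bounded, uniformly in $\lambda$ if $T=\infty$. Moreover $U_\lambda$ is self-adjoint on $H_\lambda$. Since $|W^+(u,u)|\le W^+(|u|,|u|)$ and $\E^-(|u|,|u|)\le\E^-(u,u)$, inequality \eqref{e:form} with $\lambda>0$ says exactly that $\|U_\lambda\|_{H_\lambda\to H_\lambda}\le\theta$.

Suppose that \eqref{e:form} holds. It then holds for all larger $\lambda$, and for these the norm of $U_\lambda^k$ on $L^2(\nu)$ is $O(\theta^k)$. The operator $\K^k$ is a convolution in time with a positive kernel whose Laplace transform is $U^k_\lambda$. For $T<\infty$, Minkowski's inequality gives
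\[
\|\K^kg(\cdot,x)\|_{L^2(0,T)}\le e^{\lambda T}\,U_\lambda^k\big[w\mapsto\|g(\cdot,w)\|_{L^2(0,T)}\big](x).
\]
For $T=\infty$, apply this on bounded intervals, let $\lambda\downarrow0$, and then let the interval grow. In both cases Theorem \ref{T:rough}(ii) applies, so $Q_t$ is bounded on $L^1$ uniformly in $t<T$. By time reversal $Q_t$ is symmetric, and hence $Q_t1\le C$ almost everywhere. Then for every $x$,
\[
\Ex_x[e^{A_t-A_s};t<\zeta]=P_sQ_{t-s}1(x)\le C .
\]
Letting $s\downarrow0$ and using Fatou's lemma, we obtain (G).

Conversely, suppose that (G) holds. By \eqref{e:JN} and the Markov property, the right side of \eqref{e:series} is at most $Ce^{\lambda_0t}$ for all $t>0$, with $\lambda_0=0$ if $T=\infty$. Take Laplace transforms in \eqref{e:series} and use \eqref{e:low}. This gives $U_\lambda^k1\le C_\lambda(1+\eps)^{-k}$ for $\lambda>\lambda_0$. For $u\in\F$ continuous with compact support, \eqref{e:U} yields
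\[
\E^-_\lambda(U_\lambda^{2k}u,u)=W^+(u,U_\lambda^{2k-1}u)=O\big((1+\eps)^{-2k}\big).
\]
Such $u$ are dense in $H_\lambda$, so the spectral theorem gives $\|U_\lambda\|_{H_\lambda\to H_\lambda}\le(1+\eps)^{-1}$. This is \eqref{e:form}. If $T=\infty$, let $\lambda\downarrow0$.
\end{proof}

\begin{example}\label{E:ex}
Let $d\ge3$ and $T<\infty$, and let $X$ be generated by $\Delta+\Delta^{\alpha/2}$. Fix $0<c<c_H:=(d-2)^2/4$ and $\eps\in(0,1)$. With $x_n=ne_1$ and $r_n=4^{-n}$, take $F=0$ and $\mu=V\,dx$, where
\[
V=\sum_{n\ge1}V_n,\qquad V_n(x)=c\,|x-x_n|^{-2}\,\1_{\{\eps r_n<|x-x_n|<r_n\}} .
\]
Since $\int_0^T\phi(s;x)\,ds\lesssim|x|^{2-d}$, the potential of $V_n$ at $x$ is at most $C_\eps\big(1\wedge(r_n/|x-x_n|)^{d-2}\big)$. The sum over $n$ is bounded, so (D) holds.

Let $\chi_n$ be translates of one smooth cut-off function, with $0\le\chi_n\le1$, $\chi_n=1$ on $B(x_n,1/4)$ and $\operatorname{supp}\chi_n\subset B(x_n,1/2)$. Apply Hardy's inequality to each $\chi_nu$ and sum. For every $\delta>0$ this gives
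\[
\int Vu^2\,dx\le(1+\delta)\frac c{c_H}\,\E(u,u)+C_\delta\|u\|_2^2 .
\]
Thus \eqref{e:form} holds, and the two-sided heat kernel estimates are preserved for every $\eps$.

On the other hand, for small $t$ we have $\int_0^tp(s,x,z)\,ds\gtrsim|x-z|^{2-d}$ when $|x-z|^2\le t/2$. Starting from $x_n$ with $n$ large, we find
\[
\lim_{t\downarrow0}\sup_x\Ex_xA_t\ge c'\log(1/\eps),
\]
with $c'>0$ independent of $\eps$. The Kato class requires this limit to be $0$, and the extended Kato class requires it to be less than $1$. So for small $\eps$ this potential is covered by neither \cite{CW} nor \cite{KKK}.
\end{example}

\end{document}
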